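\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{com}{Comment}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}

\title{Rigidity of some infinitely renormalizable exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider nested wakes in the parameter plane of $e^z+\kappa$, attached with rotation numbers $p_m/q_m$ to hyperbolic components of periods $n_m\to\infty$, and with uniformly bounded addresses. We prove that if $\limsup (n_m^2\log n_m)^{-1}\log(|p_m|/\log q_m)=\infty$, then the wakes intersect in one parameter ray and its landing point, and the fiber of this point is trivial. This confirms the rigidity conjecture of L.~Rempe and D.~Schleicher for a class of infinitely renormalizable maps. The proof carries G.~Levin's extension of the multiplier over to exponential maps, and combines it with a Yoccoz inequality for them.
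\end{abstract}

\section{Introduction}

\begin{theo}\label{main}
Let $V_1\supset V_2\supset\dots$ be subwakes in the parameter plane of $f_\kappa(z)=e^z+\kappa$, where $V_m$ is attached with rotation number $p_m/q_m\in(-1/2,1/2]$ to a hyperbolic component of period $n_m$, and $n_m\to\infty$. Assume that the addresses of the rays bounding the $V_m$ have uniformly bounded entries, and that
\begin{equation}\label{cond}
\limsup_{m\to\infty}\frac{\log(|p_m|/\log q_m)}{n_m^2\log n_m}=\infty .
\end{equation}
Then $\bigcap V_m$ consists of one parameter ray and one further point $\kappa_*$, at which this ray lands. The singular value of $f_{\kappa_*}$ does not escape, all cycles of $f_{\kappa_*}$ are repelling, and the fiber of $\kappa_*$ is trivial.

There is also a universal function $q^*(n)$ such that~(\ref{cond}) can be replaced, whatever the numerators are, by
\begin{equation}\label{cond2}
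q_m\ge q^*(n_m)\quad\text{for infinitely many } m.
\end{equation}
\end{theo}

The terms are explained in Sect.~\ref{wakes}. For example, (\ref{cond}) holds if $|p_m|\ge\sqrt{q_m}\ge\exp(n_m^3)$ for infinitely many $m$. The function $q^*$ is not explicit.

The bifurcation locus of the exponential family is not locally connected. In place of local connectivity, Rempe and Schleicher~\cite{RS3} conjectured that all fibers are trivial. For quadratic polynomials this statement is equivalent to MLC, and for exponential maps it implies the density of hyperbolicity. Benini proved it at postsingularly finite parameters~\cite{B1} and obtained rigidity under non-recurrence assumptions~\cite{B2}; see also~\cite{RvS}. We know of no earlier infinitely renormalizable exponential map whose fiber was shown to be trivial.

For infinitely renormalizable polynomials, rigidity is usually derived from a priori bounds for polynomial-like restrictions; see the survey~\cite{D} and the recent paper~\cite{KKL}. An exponential map has no critical points, so it has no such restrictions, and its renormalizations exist only as combinatorial objects. Levin~\cite{L1,L2} found a way to prove rigidity of some quadratic polynomials without a priori bounds. He continues the inverse of the multiplier map beyond the unit disk, far enough to cover the small disk in which the Yoccoz inequality places a limb. Theorem~\ref{main} is an application of his idea. The main obstacle is that exponential limbs are unbounded, and the Yoccoz inequality is false in them. We prove a version of it for maps whose singular orbit grows at most polynomially, and we show that every non-escaping parameter in $\bigcap V_m$ has this property.

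Infinitely renormalizable examples come from cascades of bifurcations. Given non-zero rationals $p_m/q_m\in(-1/2,1/2]$, $m\ge1$, a \emph{cascade} with these rotation numbers is a sequence of hyperbolic components $W^m$ such that $W^1$ has period one and $W^{m+1}$ bifurcates from $W^m$ with rotation number $p_m/q_m$. Then $W^m$ has period $n_m=q_1\cdots q_{m-1}$. There are infinitely many choices of $W^{m+1}$ at every step. Call a cascade \emph{bounded} if the addresses of the rays landing at the roots of its components have uniformly bounded entries.

\begin{theo}\label{casc}
Every sequence $\{p_m/q_m\}$ as above is realized by a bounded cascade. If the sequence satisfies~(\ref{cond}) or~(\ref{cond2}), then for every bounded cascade realizing it exactly one non-escaping parameter lies in the wakes of all the $W^m$, $m\ge2$, and its fiber is trivial.
\end{theo}

We do not prove the conjecture in general. In particular, our results say nothing about period-doubling cascades or about unbounded addresses.

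Sect.~\ref{mult} contains the statements of the three estimates, Theorems~\ref{ext}--\ref{growth}. Theorems~\ref{main} and~\ref{casc} are deduced from them in Sect.~\ref{rigid}. The estimates are proved in Sects.~\ref{secgrowth} and~\ref{secyoc} and in the Appendix.

We write $f=f_\kappa$, $v_j=f^j(\kappa)$ for $j\ge0$, and $B(z,r)$ for an open disk. $\Log$ is the principal logarithm, and fractions are in lowest terms. The letter $C$ denotes absolute constants which may vary, and $A_0$ is a sufficiently large absolute constant.

\section{Multipliers}\label{mult}

\subsection{Rays and hyperbolic components}\label{wakes}

On a simply connected domain which avoids $v_0,\dots,v_{k-1}$, all branches of $f^{-k}$ are defined and univalent, and their images are disjoint. If $k\ge1$, then $f$ is injective on each image, so the image contains no disk of radius greater than $\pi$. By Koebe's theorem, a branch $h$ defined on $B(z,d)$ satisfies
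\begin{equation}\label{koebe}
|h'(z)|\le 4\pi/d .
\end{equation}
In particular, if $f^n(b)=b$ and $\rho=(f^n)'(b)$, then
\begin{equation}\label{near}
\dist(b,\{v_0,\dots,v_{n-1}\})\le4\pi|\rho| .
\end{equation}

An \emph{address} is a sequence of integers $s=s_0s_1\dots$. Let $\sigma$ be the shift and $F(t)=e^t-1$. If $M\ge1$ bounds $|\kappa|$ and all $|s_j|$, the \emph{dynamical ray} $g_s$ of~\cite{SZ} is defined for $t\ge\log(100M)$ and satisfies there
\begin{equation}\label{ray}
f(g_s(t))=g_{\sigma s}(F(t)),\qquad |g_s(t)-t-2\pi is_0|\le20Me^{-t}.
\end{equation}
Indeed, the error terms form the fixed point of the contraction
$$e_s(t)\mapsto\Log\bigl(1+e^{-t}(2\pi is_1-1-\kappa+e_{\sigma s}(F(t)))\bigr)$$
on families with $|e_s|\le1$. The ray is continued to smaller $t>0$ by lifting, as long as this is possible. Rays are disjoint simple curves, and near infinity their vertical order is the lexicographic order of their addresses.

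Suppose a periodic ray lands at a repelling point of period $n$. Its images under the iterates of $f^n$ are $q$ rays, which $f^n$ moves counterclockwise by $p$ places. The \emph{rotation number} $p/q$ is the same for all periodic rays landing at the point, because $f^n$ preserves their cyclic order.

A \emph{pair} is the union of two different periodic rays with a common landing point, together with that point. It divides the plane into two domains. One of them contains a left half-plane, and we say that the pair \emph{encloses} the other one.

We use the following known facts about the parameter plane.

\medskip
(W1) \cite{FS,FRS}. The set of $\kappa$ with $v_j\to\infty$ is a disjoint union of \emph{parameter rays}, which are labelled by addresses, and of the endpoints of some of them. If $s$ is bounded, its ray has no escaping endpoint. It is a simple curve $G_s:(0,\infty)\to\C$ which tends to $\infty$ as $t\to\infty$, and $\kappa=G_s(t)$ means that $\kappa=g_s(t)$.

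(W2) \cite[Sect.~2 and Proposition~4]{R}, \cite{RS1}. A hyperbolic component of period $l>1$ has a \emph{root} on its boundary. This is a parabolic parameter of ray period $l$, at which two parameter rays with addresses $s^-<s^+$ of period $l$ land. These rays and the root bound the \emph{wake} of the component. The wake is open, contains the component, and misses the component of period one. A parameter ray lies in the wake if and only if its address is strictly between $s^-$ and $s^+$.

(W3) \cite[Propositions~5 and~6]{R}, \cite[Sects.~3 and~5]{RS2}. A point on the boundary of a component $W$ of period $n$ at which the multiplier is $e^{2\pi ip/q}\ne1$ is the root of a component of period $nq$. The wake $V$ of the latter is a \emph{subwake} attached to $W$ with rotation number $p/q$. Let $s^\pm$ be its addresses. For $\kappa\in V$ the rays $g_{s^\pm}$ land at a common repelling point of period $n$ and rotation number $p/q$, which depends holomorphically on $\kappa$. The domain which they enclose contains $\kappa$ and meets no periodic ray landing on this cycle.

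\medskip
The \emph{fiber} of a non-escaping parameter consists of the parameters, not on parameter rays, which cannot be cut off from it by a separation line. We take the definition in which the boundaries of wakes are among the separation lines. Triviality of a fiber, that is, its being a single point, does not depend on this choice~\cite[Sect.~2]{RS3}.

\subsection{Analytic extension of the multiplier}

For $A\ge A_0$, call $\kappa$ \emph{$A$-slow} if $|\kappa|\le A$ and
\begin{equation}\label{slow}
|v_j|\le(A+j)^{10}\quad\text{for all } j\ge0 .
\end{equation}
Let $\mathcal C_n$ be the set of $(\kappa,b)$ such that $b$ has exact period $n$ under $f_\kappa$ and multiplier $\rho\ne1$. It is a Riemann surface with local coordinate $\kappa$, and $\rho$ is a holomorphic function on it. The next theorem is the exponential counterpart of~\cite[Theorem~3]{L2}, which was proved in~\cite{L1}.

\begin{theo}\label{ext}
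There is an absolute constant $C_1\ge1$ with the following properties.

(a) Let $K\ge10$ and $(\kappa,b)\in\mathcal C_n$. If $\kappa$ and the cycle of $b$ lie in $\overline{B(0,K)}$, then
\begin{equation}\label{levin}
|\rho-1|\le K^{C_1n^2}\Bigl(\log^+|\rho|+\frac{|\rho'(\kappa)|}{|\rho|}\Bigr).
\end{equation}

(b) Let $\kappa_1$ be $A$-slow, $K=(A+n)^{11}$, $0<|\theta|\le1/2$, and
$$\Omega=B\bigl(e^{2\pi i\theta},\,|\theta|K^{-C_1n^2-4n}\bigr).$$
If $(\kappa_1,b_1)\in\mathcal C_n$ has multiplier in $\Omega$, then $\rho$ has a holomorphic inverse branch $\Omega\to\mathcal C_n$ through $(\kappa_1,b_1)$. On the image of this branch, $|\kappa-\kappa_1|\le2K^{-4n}$.
\end{theo}

\subsection{Limbs}

The next bound replaces the Yoccoz inequality~\cite{H}. The logarithm in it takes the place of the logarithm of the degree.

\begin{theo}\label{yoc}
Let $\kappa$ be $A$-slow. Let $z_0$ be a repelling point of period $n$ and multiplier $\rho$ whose cycle lies in $\overline{B(0,A)}$. If a periodic ray lands at $z_0$ with rotation number $p/q$, then some branch $L$ of $\log\rho$ satisfies
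\begin{equation}\label{yocineq}
\Bigl|L-2\pi i\frac pq\Bigr|\le C\,\frac{n\log(Anq)}{q}.
\end{equation}
\end{theo}

\begin{com}
Some dependence on $A$ is unavoidable. For a fixed point, $\re\kappa=\log|\rho|-\re\rho$, so $\rho$ is unbounded in every subwake of the component of period one.
\end{com}

Slowness will be supplied by the following alternative.

\begin{theo}\label{growth}
Let $A\ge\max\{A_0,|\kappa|\}$, and suppose that $f$ has no attracting cycle. Assume that for every $N$ the point $\kappa$ is enclosed by a pair whose addresses agree in the first $N$ entries and have all entries in $[-A,A]$. Then either $\kappa$ is $A$-slow, or $|v_{j+1}|\ge2|v_j|$ for all $j\ge j_0$, where $j_0$ is the first index at which~(\ref{slow}) fails.
\end{theo}

\section{Rigidity}\label{rigid}

\subsection{Pairs of rays}

The two statements below belong to the standard theory of orbit portraits, cf.~\cite{RS2}. Note that the image of a pair is a pair.

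\begin{lem}\label{pair}
Let a pair $P$ with addresses $s,s'$ enclose $U$, and let $f(P)$ enclose $U_1$. If $s_0=s_0'$, then $f(U)\subset U_1$. If $s_0\ne s'_0$, then $\kappa\in U_1$.
\end{lem}

\begin{proof}
On $U$ the real part is bounded below and the imaginary part is bounded. Hence $f$ is proper on $\overline U$, and $\partial f(U)\subset f(P)$. If $s_0=s_0'$, then~(\ref{ray}) gives $\im z-2\pi s_0=O(e^{-\re z})$ as $z\to\infty$ in $U$, so $\im f$ is bounded on $U$. Thus $f(U)$ does not contain the domain $\C\setminus\overline{U_1}$, and is therefore disjoint from it. Being open, $f(U)$ lies in $U_1$.

If $\kappa\notin U_1$, then $\kappa$ can be joined to $-\infty$ off $f(P)$. So a continuous branch of $\arg(z-\kappa)$ on $f(P)$ has the same limit at both ends, which means that $s_0=s_0'$.
\end{proof}

\begin{coro}\label{prefix}
If the addresses $s^\pm$ of a subwake with rotation number $p/q$ have entries in $[-M,M]$, then they agree in the first $k$ entries, where $(2M+1)^{k+1}\ge q$.
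\end{coro}

\begin{proof}
Take $\kappa$ in the subwake. Among the pairs formed by forward images of $g_{s^-}$, choose one whose addresses have the longest common initial word, say of length $k$. As $q$ of these rays land at one point, $(2M+1)^{k+1}\ge q$. The chosen pair is the image of another such pair, whose first entries differ by the maximality of $k$. By Lemma~\ref{pair}, the chosen pair encloses $\kappa$. By (W3), $s^\pm$ lie in the closed interval between its addresses.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We first work under~(\ref{cond}). Pass to a subsequence along which the ratio in~(\ref{cond}) tends to infinity, $q_m\ge n_m^2$, and $n_mq_m$ is strictly increasing. By (W2) the boundaries of the $V_m$ are then disjoint, so $\overline{V_{m+1}}\subset V_m$. Hence $X=\bigcap V_m$ is closed, $X\cup\{\infty\}$ is a continuum, and $\C\setminus X$ is connected. Let $M$ bound the entries of the addresses.

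\medskip
{\it A.} By Corollary~\ref{prefix}, exactly one address $s$ lies between the addresses of $V_m$ for all $m$, and its entries are in $[-M,M]$. By (W1) and (W2), the escaping parameters in $X$ form the ray $G_s$.

A hyperbolic component cannot cross $\partial V_m$. So if its closure meets $X$, then it lies in $X$. Its root then lies in every $V_m$, and so do the two rays landing there. This is impossible. Indifferent parameters lie on the boundaries of hyperbolic components~\cite{EL,RS1}, so for $\kappa\in X$ all cycles are repelling.

\medskip
{\it B.} Put $A(\kappa)=\max\{A_0,M,|\kappa|\}$, and let $X_0$ be the set of $\kappa\in X$ which are $A(\kappa)$-slow. It is closed. Theorem~\ref{growth} applies to each $\kappa\in X$, by (W3) and Corollary~\ref{prefix}, and shows that $X\setminus X_0\subset G_s$. On $G_s$ the singular orbit grows like $F^j(t)$. Therefore $X\setminus X_0=G_s$.

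We claim that $G_s(t)$ does not accumulate at a point of $G_s$ as $t\to0$. Otherwise~(\ref{slow}) fails at one and the same index $j_1$ for parameters $\kappa=G_s(t)$ with arbitrarily small $t$, where $A=A(\kappa)$. By Theorem~\ref{growth}, $|v_j|>A^{10}$ for $j\ge j_1$. If $j>j_1$ and $F^j(t)\ge\log(100A)$, then~(\ref{ray}) gives
$$F^j(t)\ge|v_j|-2\pi A-1\ge100A,$$
so that $F^{j-1}(t)\ge\log(100A)$. Descending from large $j$, we get $F^{j_1}(t)\ge\log100$. This is false for small $t$.

\medskip
{\it C.} Let $Y\subset X_0$ be compact and connected. We show that $Y$ is a point. Fix $A$ such that all $\kappa\in Y$ are $A$-slow. Take $m$ large and omit it from $n_m,p_m,q_m$. For $\kappa\in Y$, let $b(\kappa)$ be the periodic point given by (W3) for $V_m$, and let $\rho$ be its multiplier.

By~(\ref{near}), Theorem~\ref{yoc} applies with $(A+n)^{10}+4\pi|\rho|$ in place of $A$. As $A\le n\le\sqrt q$, it gives
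$$|L-2\pi ip/q|\le\frac{Cn}{q}(\log q+\log|\rho|).$$
Since $\log|\rho|\le|L-2\pi ip/q|$ and $n/q$ is small, we conclude that
\begin{equation}\label{small}
|\rho-e^{2\pi ip/q}|\le C_2\frac{n\log q}{q}\quad\text{on } Y,
\end{equation}
with an absolute constant $C_2$.

Let $K$ and $\Omega$ be as in Theorem~\ref{ext}(b), with $\theta=p/q$. By~(\ref{cond}), for large $m$,
$$|p|/\log q>C_2nK^{C_1n^2+4n}.$$
Thus the connected set $\{(\kappa,b(\kappa)):\kappa\in Y\}\subset\mathcal C_n$ lies in $\rho^{-1}(\Omega)$. The image of the inverse branch through one of its points is open and closed in $\rho^{-1}(\Omega)$, so it contains the whole set. Hence $Y$ has diameter at most $4K^{-4n}$, which tends to zero as $m\to\infty$.

\medskip
{\it D.} Each point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua. By Step B, the accumulation set of $G_s(t)$ as $t\to0$ is a continuum in $X_0\cup\{\infty\}$. By Step C, it is a single point $\kappa_*$. Likewise, a point of $X\setminus\overline{G_s}$ would lie in a small non-degenerate subcontinuum of $X\cup\{\infty\}$ contained in $X_0$. Hence $X\subset G_s\cup\{\kappa_*\}$.

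If $\kappa_*=\infty$, then $X=G_s$ separates the plane, which it does not. So $\kappa_*\in X_0$ and $X=G_s\cup\{\kappa_*\}$. By Step A, the parameter $\kappa_*$ is not escaping. Its fiber is contained in $X\setminus G_s$, and so it is trivial. The theorem is proved under~(\ref{cond}).

\medskip
{\it E.} It remains to construct $q^*$. Fix $n$, consider all solutions $(\kappa,b)$ of $f_\kappa^n(b)=b$, and put $\rho=(f_\kappa^n)'(b)$. For $|\lambda|=1$, the analytic set $\{\rho=\lambda\}$ projects properly to the $\kappa$-plane, by~(\ref{near}). The projection misses $\kappa=-2$, because $f_{-2}$ has an attracting fixed point and an exponential map has at most one non-repelling cycle~\cite{EL}. So the projection is discrete.

The solutions with $|\kappa|\le n$ and $|\rho|\le2$ form a compact set. Taking Hausdorff limits, we find $\epsilon_n\in(0,1)$ with the following property: if $\rho$ stays within $\epsilon_n$ of a point of the unit circle on a continuum in this set, then the projection of the continuum has diameter less than $1/n$. Choose $q^*(n)\ge n^2$ so that $C_2n\log q/q<\epsilon_n$ for all $q\ge q^*(n)$. Along a subsequence satisfying~(\ref{cond2}), the bound~(\ref{small}) again shows that $Y$ is a point. The other steps are unchanged. \qed

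\subsection{Proof of Theorem~\ref{casc}}

We use the following description from~\cite[Sects.~3--6]{RS2}. A hyperbolic component of period $n$ is divided into sectors, and from each sector one component bifurcates with any given rotation number. The sectors have $n$-periodic kneading sequences $\overline{u_1\dots u_{n-1}u}$. Here $u_1,\dots,u_{n-1}$ depend only on the component, and $u$ runs through all integers except, if $n>1$, one. The sequence with the excluded value is the forbidden kneading sequence of the component. For a bifurcating component it equals the kneading sequence of the parent sector. Finally, the forbidden kneading sequence is the itinerary of the addresses $s^\pm$ of the root, so each entry of $s^\pm$ exceeds the corresponding entry of that sequence by $0$ or $1$.

At each step choose a sector with $u\in\{0,1\}$. By induction, all kneading entries are $0$ or $1$, and all entries of the addresses are $0$, $1$ or $2$. So the cascade is bounded. The second statement is Theorem~\ref{main} for the wakes $V_m$ of the components $W^{m+1}$. \qed

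\section{Growth of the singular orbit}\label{secgrowth}

\subsection{Pull-backs of a half-plane}\label{pull}

Suppose that $R\ge A_0$ and $|v_j|\le R$ for $0\le j\le N$. Put
$$a=\log R,\qquad \tau=3a+10,$$
$$H=\{\re z>3a\},\qquad S=\{\re z\ge\tau,\ |\im z|\le\pi\}.$$
For $j<N$ we have $\re v_j\le\log2R$. Hence all branches of $f^{-k}$, $k\le N$, are defined on $H$.

A \emph{word of level} $k$ is a sequence of integers $w=w_0\dots w_k$. For a word or an address we write $w|j=w_0\dots w_j$. For $k\le N$ we define univalent maps $h_w$ on $H$ with $f^k(h_w(z))=z+2\pi iw_k$. At level zero this identity defines $h_w$. At level $k\ge1$ we select the branch by
\begin{equation}\label{hw}
h_w(z)=h_{w|k-1}\bigl(\Log(z+2\pi iw_k-\kappa)\bigr)\quad\text{for } \re z>2R^3 .
\end{equation}
By induction, $f\circ h_w=h_{w_1\dots w_k}$ for $k\ge1$. Also by induction, the branches of $f^{-k}$ on $H$ are the maps $z\mapsto h_w(z-2\pi iw_k)$, one for each choice of $w_0,\dots,w_{k-1}$.

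\begin{lem}\label{wind}
If $w$ has level $k\le N$ and $z\in S$, then
$$|\im h_w(z)-2\pi w_0|\le60a(k+1).$$
\end{lem}

\begin{proof}
This is clear for $k=0$. Let $k\ge1$. If $\re z\ge R^4$, the logarithm in~(\ref{hw}) lies in $S$, and the bound for level $k-1$ applies. Otherwise move $z$ horizontally to the line $\re z=R^4$. By~(\ref{koebe}), this changes $h_w(z)$ by at most $4\pi\log(R^4/10)<60a$.
\end{proof}

We will also use that $|f'|\le2eR\le R^2$ within distance $1$ of $v_j$, for $j<N$. It gives
\begin{equation}\label{shadow}
|z-\kappa|\le R^{-2N}\ \Longrightarrow\ |f^j(z)-v_j|\le1\quad(0\le j\le N).
\end{equation}

\subsection{Proof of Theorem~\ref{growth}}

Suppose that $j_0$ exists, and that there is a first index $N_1\ge j_0$ with $|v_{N_1+1}|<2|v_{N_1}|$. Put $R=|v_{N_1}|$. Then $|v_j|\le R$ for $j\le N_1$, and
$$R>2^{N_1-j_0}(A+j_0)^{10}\ge(A+N_1)^{10},\qquad \re v_{N_1}\le\log3R .$$

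If $\re v_{N_1}\le-R/2$, then by~(\ref{shadow}) the map $f^{N_1+1}$ sends $B(\kappa,e^{-R/4})$ into $B(\kappa,e^{1-R/2})$, and $f$ has an attracting cycle. (This way of producing attracting cycles goes back to~\cite{BR}. It is used in~\cite{LPS} to restrict the returns of the singular orbit.) Therefore $|\im v_{N_1}|\ge R/2$. Since $A+N_1<R^{1/10}$, there is an $N$ with $1\le N\le N_1$ and
\begin{equation}\label{gap}
|\im v_N|\ge d+\max_{j<N}|\im v_j|,\qquad d=R^{4/5}.
\end{equation}

Let $\delta(x)$, $x\ge0$, be the lift of the half-line $v_N+x$ under $f^N$ with $\delta(0)=\kappa$. For $x>0$, let $\gamma(x)$ be a continuous branch of $\log(\delta(x)-\kappa)$. Its real part tends to $-\infty$ as $x\to0$ and to $+\infty$ as $x\to\infty$.

\medskip
{\bf Claim 1.} {\it The oscillation of $\im\gamma$ is at most $R^{1/2}$.}

The branch of $f^{-N}$ defining $\delta$ is univalent on $B(v_N,d)$. By the distortion theorem, $\arg((\delta(x)-\kappa)/x)$ oscillates by at most $C$ for $0<x\le d/2$.

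For $x\ge d/2$, the distance from $v_N+x$ to $v_0,\dots,v_N$ is at least $\max\{d/2,x-2R\}$. By~(\ref{koebe}), the length of $\gamma([d/2,2R^4])$ is at most $C(R^{1/5}+a)$.

For $x\ge2R^4$, the point $y(x)=\Log(v_N+x-\kappa)$ lies in $S$, and $\gamma(x)=h_w(y(x))$ for a fixed word $w$ of level $N$. By Lemma~\ref{wind}, the oscillation on this part is at most $120a(N+1)$. As $N<R^{1/10}$, the three bounds add up to less than $R^{1/2}$. Claim 1 is proved.

\medskip
Take a pair $P$ as in the theorem for this $N$, and put $Z=\{|\im z|\le R^{2/3}\}$.

\medskip
{\bf Claim 2.} {\it All forward images of $P$ lie in $Z$.}

Let $s$ range over the shifts of the two addresses of $P$, and let $t_l=F^{-l}(\log(100A))$. By~(\ref{ray}), all the tails $g_s([t_0,\infty))$ lie in $Z$. Assume the same for $t_l$. The union of these tails is forward invariant and misses the half-line $v_N+[0,\infty)$, by~(\ref{gap}). So it misses $\delta$. Hence each tail $g_s([t_{l+1},\infty))$ misses all the curves $\gamma+2\pi ik$, $k\in\Z$.

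By Claim 1, two points whose imaginary parts differ by more than $R^{1/2}+2\pi$ are separated by one of these curves. Also, $\im g_s(t)\to2\pi s_0$ as $t\to\infty$, and $|s_0|\le A<R^{1/10}$. So the longer tails lie in $Z$ as well. Since $t_l\to0$ and $Z$ is closed, Claim 2 follows.

\medskip
By Claim 2, the domain enclosed by $f^N(P)$ lies in $Z$. By Lemma~\ref{pair}, applied $N$ times, this domain contains $v_N$. This contradicts~(\ref{gap}). \qed

\section{The Yoccoz bound}\label{secyoc}

Here we prove Theorem~\ref{yoc}. For polynomials, the area in the length--area argument comes from the basin of infinity. We use instead the points which are thrown far to the left. They then follow the singular orbit for a long time, which keeps their successive preimages disjoint.

\subsection{Choice of constants}

Put
$$\eta=\min\{1,\log|\rho|\},\qquad N=\lceil(Anq/\eta)^3\rceil,\qquad R=N^{11}.$$
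Then $|v_j|\le R$ for $j\le N$, and we use the notation of Sect.~\ref{pull}. The quantity
\begin{equation}\label{tiny}
\frac{n^2qa}{\eta^2N}\le\frac{11\log N}{N^{1/3}}
\end{equation}
is as small as we wish if $A_0$ is large.

Within distance $1$ of the cycle we have $|f'|\le A^2$. So the first $n$ images of $B(z_0,A^{-2n})$ stay within distance $1$ of the corresponding points of the cycle. By Cauchy's estimate, $|(f^n)''|\le8A^{4n}$ on $B(z_0,A^{-2n}/2)$. Let
$$r=\eta A^{-4n}/64,\qquad D=B(z_0,r),\qquad D'=B(z_0,(1-\eta/4)r).$$
On $B(z_0,2r)$ we have $|(f^n)'-\rho|\le\eta/4$, while $|\rho|\ge1+\eta$. Hence $f^n$ has an inverse branch $\psi$ on $B(z_0,2r)$ with
$$|\psi(z)-z_0|\le(1-\eta/4)|z-z_0|.$$
The linearizing coordinate $\phi$, with $\phi\circ\psi=\phi/\rho$, is univalent on $B(z_0,2r)$. By the distortion theorem,
\begin{equation}\label{phi}
1/3\le|(z-z_0)\phi'(z)/\phi(z)|\le3\quad\text{on } D .
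\end{equation}

\subsection{Length and area}

Let $E=\{z\in H:\cos(\im z)\le-1/2\}$.

\begin{lem}\label{disj}
The sets $f^{-j}(E)$, $0\le j\le N$, are pairwise disjoint.
\end{lem}

\begin{proof}
If $z\in E$, then $\re f(z)\le-R^2$, so $|f^2(z)-\kappa|\le e^{-R^2}\le R^{-2N}$. By~(\ref{shadow}), $\re f^{j+2}(z)\le1+\log2R$ for $j<N$. Thus none of the points $f(z),\dots,f^N(z)$ lies in $H$.
\end{proof}

Put $x_l=10(5/4)^l$ and $Q_l=B(3a+x_l,x_l/2)$. Let $\Pi$ be the union of the $Q_l$ from $l=0$ up to the first $l$ with $x_l\ge R^4$. There are at most $Ca$ of these disks, and they overlap with bounded multiplicity. The set $\Pi\subset H$ is simply connected and contains the $2$-neighborhood of $[\tau,R^4]$. Write
$$\Pi_w=h_w(\Pi),\qquad E_w=h_w(\Pi\cap E).$$
If $w$ has level $j$, then $E_w\subset f^{-j}(E)$.

Call a word \emph{admissible} if its entries lie in $[-R^5,R^5]$. For an admissible word $w$ of level $j\ge1$, the logarithm in~(\ref{hw}) maps the point $R^4$ into $\Pi$. Therefore
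\begin{equation}\label{chain}
\Pi_w\cap\Pi_{w|j-1}\ne\emptyset .
\end{equation}

We use the cylindrical metric $|dz|/|z-z_0|$ and the spherical metric $r|dz|/(r^2+|z-z_0|^2)$. The latter has total area $\pi$.

\begin{lem}\label{la}
Let $w$ have level at most $N$. In either metric, any two points of $\Pi_w$ can be joined in $\Pi_w$ by a path whose length is at most $Ca$ and at most $C(a\area E_w)^{1/2}$.
\end{lem}

\begin{proof}
The half-plane $H$ misses the cycle, so $h_w$ omits $z_0$. By Koebe's theorems, on each $Q_l$ we have $x_l|h_w'|\le8|h_w-z_0|$, and both $|h_w'|$ and $|h_w-z_0|$ vary by a bounded factor. Hence the norm of the derivative of $h_w$, measured in the chosen metric, also varies by a bounded factor on $Q_l$. Let $m_l$ be its supremum there. Then $x_lm_l\le8$. The disk $Q_l$ has radius at least $5$, so a definite proportion of it lies in $E$. Thus
$$(x_lm_l)^2\le C\area h_w(Q_l\cap E).$$
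Join the two preimages in $\Pi$ by a path made of at most one chord of each $Q_l$. Its image has length at most $\sum x_lm_l$. This gives the first bound, and the Cauchy--Schwarz inequality gives the second.
\end{proof}

\subsection{Entering the linearization disk}

Lemma~\ref{disj} covers only $N$ levels. We therefore need periodic rays which reach $D$ well before level $N$. We find them by pulling back short pieces near $z_0$. This is a quantitative form of an argument of Benini and Lyubich~\cite{BL} for bounded singular orbits.

Let $t_j=F^{-j}(\tau)$. If the entries of $s$ lie in $[-R,R]$ and $j\le N$, then
\begin{equation}\label{piece}
g_s(t)=h_{s|j}\bigl(g_{\sigma^js}(F^j(t))-2\pi is_j\bigr)\quad\text{for } t\ge t_j .
\end{equation}
Indeed, the right-hand side is a lift of $g_{\sigma^js}\circ F^j$ which agrees with $g_s$ for large $t$, by~(\ref{ray}) and~(\ref{hw}). In particular, $g_s([t_j,t_{j-1}])\subset\Pi_{s|j}$.

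\begin{lem}\label{enter}
There are a level $k\in[N/4,N/2]$ and addresses $s^i$, $i\in\Z$, with entries in $[-R,R]$, such that:

(a) $\sigma^ns^{i+1}=s^i$, and $s^i=s^0$ if and only if $q$ divides $i$;

(b) the rays $g_{s^i}$ land at $z_0$, and $g_{s^i}((0,t_k])\subset D$;

(c) $\Pi_{s^i|j}\subset D$ for $k\le j\le N$, and $\psi\circ h_{s^i|j}=h_{s^{i+1}|j+n}$ on $\Pi$ for $k\le j\le N-n$.
\end{lem}

\begin{proof}
Let $j_*$ be the first time at which the image of $\overline{B(z_0,r/2)}$ meets $\{\re z\ge\tau\}$. Up to and including this time, the images lie in $B(0,R^4)$. Cauchy's estimate gives $|\rho|^l\le2R^4/r$ whenever $ln\le j_*$. Since $\log(1/r)\le Cna$, we get $j_*\le Cn^2a/\eta\le N/4$, by~(\ref{tiny}).

There are at least $N/(5n)$ levels $k\equiv j_*\pmod n$ in $[N/4,N/2]$. By Lemma~\ref{disj}, one of them satisfies, in the spherical metric,
$$\sum_{j=k}^{k+n}\area f^{-j}(E)\le10\pi n/N .$$
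Fix this $k$. Let $w$ be admissible of level $k+n$. By~(\ref{chain}), Lemma~\ref{la} and the Cauchy--Schwarz inequality, the set $\bigcup_{j=k}^{k+n}\Pi_{w|j}$ has spherical diameter at most $Cn\sqrt{a/N}$. By~(\ref{tiny}) this is less than $\eta/20$. The spherical density is at least $1/(2r)$ on $D$. Therefore
\begin{equation}\label{trap}
\Pi_w\cap D'\ne\emptyset\ \Longrightarrow\ \Pi_{w|j}\subset D\quad(k\le j\le k+n).
\end{equation}

Let $\mathcal W$ be the finite set of admissible words $w$ of level $k$ with $\Pi_w\subset D$. We check that it is not empty. By connectedness, there is $z'\in\overline{B(z_0,r/2)}$ with $\re f^{j_*}(z')=\tau$. Put $z=\psi^l(z')$, where $ln=k+n-j_*$. Then $\re f^{k+n}(z)=\tau$, so $z=h_w(y)$ for some $y\in S\cap Q_0$ and some word $w$ of level $k+n$. The points $f^j(z)=h_{w_j\dots w_{k+n}}(y)$, $j\le k+n$, lie in $B(0,R^4)$. By Lemma~\ref{wind}, $w$ is admissible. Since $z\in D'$, (\ref{trap}) gives $w|k\in\mathcal W$.

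Now let $w\in\mathcal W$. On $\Pi$ we have $\psi\circ h_w=h_{uw}$ for a unique word $u$ of $n$ letters. The points $f^j(h_{uw}(\tau))$, $0\le j<n$, lie in $\overline{B(0,A+1)}$. By Lemma~\ref{wind}, the entries of $u$ lie in $[-R,R]$. Since $\Pi_{uw}\subset D'$, (\ref{trap}) shows that $w\mapsto(uw)|k$ maps $\mathcal W$ to itself.

Take a periodic orbit $w^i$, $i\in\Z$, of this map, with corresponding words $u^i$. Put $s^i=u^{i-1}u^{i-2}\dots$. These addresses are periodic, $\sigma^ns^{i+1}=s^i$, and $s^i|k=w^i$. By~(\ref{trap}), $\Pi_{s^i|j}\subset D$ for $k\le j\le k+n$. By~(\ref{piece}), $g_{s^i}([t_{k+n},t_{k-1}])\subset D$, and
$$g_{s^{i+1}}(t)=\psi\bigl(g_{s^i}(F^n(t))\bigr)$$
for $t\in[t_{k+n},t_{k+n-1}]$. By the uniqueness of lifts and induction, this identity continues the rays to all $t\in(0,t_{k+n-1}]$, and the continuations lie in $D$. This proves (b).

The same induction proves (c). Indeed, once $\Pi_{s^i|j}\subset D$, the two maps in (c) are lifts of the same map on $\Pi$, and they agree at a point coming from the ray. Finally, the rays $g_{s^i}$ form a cycle of $f^n$ at $z_0$. Its rotation number is $p/q$, which gives (a).
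\end{proof}

\subsection{Proof of Theorem~\ref{yoc}}

The coordinate $\phi$ projects $D\setminus\{z_0\}$ to the torus $\C^*/\rho^{\Z}$. In the metric $|d\zeta/\zeta|$ the torus has area $2\pi\log|\rho|$. We claim that the disjoint union of the sets $E_{s^0|j}$, $k<j\le k+nq$, projects injectively.

Suppose that $x\in E_{s^0|j}$, $x'\in E_{s^0|j'}$ and $x'=\psi^l(x)$ with $l\ge0$. By~(\ref{phi}), (\ref{chain}) and the first bound in Lemma~\ref{la}, we have $l\log|\rho|\le Canq$. By~(\ref{tiny}), both $ln$ and $nq$ are at most $N/4$. So $j+ln\le N$, and Lemma~\ref{enter}(c) gives
$$x'\in E_{s^l|j+ln}\cap E_{s^0|j'} .$$
By Lemma~\ref{disj}, $j+ln=j'$, and in particular $l<q$. Different branches of $f^{-j'}$ on $H$ have disjoint images, so $s^l$ and $s^0$ agree in the first $j'>nq$ entries. Both are fixed by $\sigma^{nq}$, hence they are equal. Thus $l=0$, and the claim follows. By~(\ref{phi}), in the cylindrical metric,
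\begin{equation}\label{areasum}
\sum_{j=k+1}^{k+nq}\area E_{s^0|j}\le18\pi\log|\rho| .
\end{equation}

Consider now the ends of the $q$ rays in the coordinate $\log\phi$, as in~\cite{H}. Translation by $2\pi i$ moves their lifts by $q$ places, and translation by a suitable branch $L$ of $\log\rho$ moves them by $p$ places. Hence the increment of $\log\phi$ along the fundamental arc $g_{s^0}([t_{k+nq},t_k])$ is $qL-2\pi ip$.

This arc consists of $nq$ pieces, which lie in the simply connected sets $\Pi_{s^0|j}\subset D\setminus\{z_0\}$. We may replace each piece by a path from Lemma~\ref{la} without changing the increment. By~(\ref{phi}), (\ref{areasum}) and the Cauchy--Schwarz inequality,
$$|qL-2\pi ip|^2\le C\,nq\,a\log|\rho| .$$
Put $\Delta=|L-2\pi ip/q|$, so that $\log|\rho|\le\Delta$. We have shown that
$$\Delta^2\le\frac{Cn}{q}\,\log|\rho|\,\log\frac{Anq}{\eta}.$$
If $\eta\ge1/q$, division by $\Delta$ gives~(\ref{yocineq}). If $\eta<1/q$, then $\log|\rho|=\eta$ and $\eta\log(Anq/\eta)\le q^{-1}\log(Anq^2)$. So $\Delta^2\le Cn\log(Anq)/q^2$, which also gives~(\ref{yocineq}). \qed

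\section{Appendix: the derivative of the multiplier}

We prove Theorem~\ref{ext}. The rational function attached to the cycle and the use of the transfer operator follow Levin~\cite{L1}. The count of mass at double poles appears also in~\cite{E}, and the push-forward by the exponential is studied in~\cite{HSS}. For a polynomial, mass is lost in a fundamental annulus at infinity. Here it is lost in a right half-plane.

\subsection{An almost invariant differential}

Let $b_k$, $k\in\Z/n\Z$, be the cycle, and put $\lambda_k=f'(b_k)=b_{k+1}-\kappa$. As $\rho\ne1$, the cyclic system
\begin{equation}\label{gam}
\lambda_k\gamma_{k+1}=\gamma_k-1
\end{equation}
has a unique solution. Put $\Gamma=\sum\gamma_k$. Let primes denote derivatives in $\kappa$. We have $\rho=\exp\sum b_k$ and $b_{k+1}'=\lambda_kb_k'+1$, whence
$$\frac{\rho'}{\rho}=\sum b_k'(\gamma_k-\lambda_k\gamma_{k+1})=\sum\gamma_{k+1}(b_{k+1}'-\lambda_kb_k')=\Gamma .$$
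Define
$$\Phi(z)=\sum_k\Bigl(\frac1{(z-b_k)^2}+\frac{\gamma_k}{z-b_k}\Bigr),\qquad \Psi(z)=\Phi(z)-\frac{\Gamma}{z-x},\qquad x=\kappa+1 .$$
Summing~(\ref{gam}) gives $n+\sum\gamma_kb_k=\Gamma x$. Therefore $\Psi(z)=O(z^{-3})$ at infinity.

Let $T\Psi(z)=\sum_{f(w)=z}\Psi(w)/f'(w)^2$. With symmetric summation,
$$\sum_{l\in\Z}\frac1{w+2\pi il-b}=\frac{e^w}{e^w-e^b}-\frac12,\qquad \sum_{l\in\Z}\frac1{(w+2\pi il-b)^2}=\frac{e^we^b}{(e^w-e^b)^2}.$$
The constants $1/2$ cancel, because the residues of $\Psi$ add up to zero. So the terms $(z-b)^{-1}$ and $(z-b)^{-2}$ of $\Psi$ contribute to $T\Psi$, respectively,
$$\frac1{(z-\kappa)(z-f(b))}\qquad\text{and}\qquad\frac1{(z-f(b))^2}-\frac1{(z-\kappa)(z-f(b))}.$$
Using~(\ref{gam}), we obtain
\begin{equation}\label{inv}
T\Psi=\Phi-\frac{\Gamma}{z-\kappa}-\frac{\Gamma}{(z-\kappa)(z-f(x))}=\Psi+\Gamma\Theta,
\end{equation}
where
$$\Theta=\frac{1-y}{\zeta(\zeta-1)(\zeta-y)},\qquad\zeta=z-\kappa,\quad y=e^{\kappa+1}.$$
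With respect to area, $\int_\C|\Theta|\le C(1+|\log|y||)\le CK$; the logarithm comes from the annulus between $|\zeta|=1$ and $|\zeta|=|y|$.

\subsection{Proof of Theorem~\ref{ext}(a)}

Put $\xi=K^{2n}$ and $U=\{|z-\kappa|>e^\xi\}$, so that $f^{-1}(U)=\{\re z>\xi\}$. For every measurable set $V$ we have $\int_V|T\Psi|\le\int_{f^{-1}(V)}|\Psi|$. Apply this to the complement $V$ of $U\cup\bigcup B(b_k,\epsilon)$. The component of $f^{-1}(B(b_{k+1},\epsilon))$ at $b_k$ is asymptotically a disk of radius $\epsilon/|\lambda_k|$, and $\Psi\sim(z-b_k)^{-2}$ there. Letting $\epsilon\to0$ and using~(\ref{inv}), we get
\begin{equation}\label{loss}
\int_{\re z>\xi}|\Psi|-\int_U|\Psi|\le2\pi\log|\rho|+CK|\Gamma| .
\end{equation}

Write $\Psi=P(z)/((z-x)\prod(z-b_k)^2)$, where $\deg P\le2n-2$. Let $\mu$ be the maximum of $|P|$ on $\overline{B(2\xi,1)}$. By the maximum principle,
\begin{equation}\label{bern}
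|P(z)|\le\mu|z-2\xi|^{2n-2}\quad\text{for } |z-2\xi|\ge1 .
\end{equation}
We have $\int_{B(2\xi,2)}|P|\ge\pi\mu$, so the first integral in~(\ref{loss}) is at least $\pi\mu(3\xi)^{-2n-1}$. On $U$, (\ref{bern}) gives $|\Psi|\le16^n\mu|z|^{-3}$, so the second integral is at most $4\pi16^n\mu e^{-\xi}$. As $\xi\ge100^n$, this is at most half of the lower bound for the first. Hence
\begin{equation}\label{mu}
\mu\le K^{Cn^2}(\log^+|\rho|+|\Gamma|).
\end{equation}

The function $\Phi(z)(f^n(z)-z)$ has residue $\rho-1$ at each $b_k$, and no other poles. Integrate it over the boundary of $\bigcup B(b_k,\epsilon)$, where $\epsilon\in\{1/\xi,1/(2\xi)\}$ is chosen so that $|z-x|\ge1/(4\xi)$ on this boundary. Within distance $1$ of the cycle we have $|f'|\le K^2$, so $|f^n(z)-z|\le2$ on the contour. By~(\ref{bern}), on the contour
$$|\Phi|\le4\xi\bigl(\mu(6\xi^2)^{2n}+|\Gamma|\bigr).$$
The contour has length at most $2\pi n$. Thus $|\rho-1|\le K^{Cn^2}(\mu+|\Gamma|)$. Together with~(\ref{mu}) and $\Gamma=\rho'/\rho$, this is~(\ref{levin}). \qed

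\subsection{Proof of Theorem~\ref{ext}(b)}

Put $\Lambda=K^{C_1n^2}$. For $\rho\in\overline\Omega$ we have
$$|\rho-1|\ge3|\theta|,\qquad 1/2\le|\rho|\le2,\qquad \Lambda\log^+|\rho|\le|\theta| .$$
So by~(\ref{levin}), $|\rho'(\kappa)|\ge|\theta|/\Lambda$ at each point of $\mathcal C_n$ at which $\rho\in\overline\Omega$ and both $\kappa$ and the cycle lie in $\overline{B(0,K)}$. These points form a compact set $\mathcal K$. Indeed, $\rho$ stays away from $1$, so by the implicit function theorem the period cannot drop in a limit.

By~(\ref{near}), $\kappa_1$ and the cycle of $b_1$ lie in $B(0,K/2)$. Continue the local inverse of $\rho$ at $(\kappa_1,b_1)$ along a segment in $\Omega$. As long as the continuation stays in $\mathcal K$, we have
$$|\kappa-\kappa_1|\le\frac{\Lambda}{|\theta|}\operatorname{diam}\Omega=2K^{-4n}.$$
The differences $d_j=|v_j(\kappa)-v_j(\kappa_1)|$, $j<n$, satisfy $d_{j+1}\le K^2d_j+d_0$ while $d_j\le1$. Hence $d_j\le1$ for all $j<n$. By~(\ref{near}), the points of the cycle have modulus at most $(A+n)^{10}+1+8\pi<K/2$.

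So the continuation never leaves $\mathcal K$. As $\rho'\ne0$ on this compact set, it exists along the whole segment. Since $\Omega$ is convex, we obtain a holomorphic inverse branch on $\Omega$ with the required bound. \qed

\end{document}
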